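\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\cH{\mathcal H}\def\eps{\varepsilon}\def\d{\partial}
\def\la{\langle}\def\ra{\rangle}\def\indc{{\bf 1}}
\def\bP{\mathbf P}\def\bD{\mathbf D}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}{\medskip\noindent$\bullet$ }
\numberwithin{equation}{section}

\begin{document}
\title{Forced waves with Hamiltonians of degree 0\\ beyond the Morse--Smale case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colin de Verdi\`ere and Saint-Raymond obtained the long time behaviour of two dimensional forced waves under a Morse--Smale assumption on the rays. We remove this assumption, at the cost of a set of forcing frequencies of Hausdorff dimension zero. The result holds on any closed surface, provided that singular points and non-trivial recurrence do not occur on the same component of the energy shell. We also prove that this proviso cannot be dropped: without it, the conclusion may fail at almost every frequency of an interval.
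\end{abstract}

\section{Physical background}

\subsection{Attractors and frequency locking}

A stratified or rotating fluid driven at frequency $\omega$ is modelled in \cite{CSR} by
\begin{equation}\label{forced}
\frac1i\d_tu+Hu=fe^{-i\omega t},\qquad u(0)=0 .
\end{equation}
Here $f$ is smooth and $H$ is a self-adjoint pseudo-differential operator of degree $0$ on a torus, with principal symbol $h$. The rays define a foliation of the surface $Z_\omega=h^{-1}(\omega)/\R^+$. Theorem 3.1 of \cite{CSR} assumes that the subprincipal symbol vanishes (M0), that $Z_\omega$ is a finite covering of the torus (M1), and that the foliation is Morse--Smale (M2). It states that, if $\omega$ is not an eigenvalue, then
\begin{equation}\label{old}
e^{i\omega t}u(t)=u_\infty+O_{L^2}(1)+o_{\cH^{-1/2-0}}(1),\qquad u_\infty\in\cH^{-1/2-0},
\end{equation}
where $\cH^s$ denotes the Sobolev spaces. The profile $u_\infty$ is singular only on the stable cycles, which are the attractors seen in experiments.

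For a given medium, (M2) can hold only in the bands where the rotation number is locked. The other frequencies may form a set of positive measure \cite{He}. Moreover, one component of $Z_\omega$ may be locked while another is not. We ask whether (\ref{old}) survives at such frequencies.

\subsection{Earlier work}

Dyatlov and Zworski \cite{DZ} proved (\ref{old}) for non-singular Morse--Smale foliations, on any closed surface and with any subprincipal symbol. Colin de Verdi\`ere \cite{CdV} allowed singular points, and identified the existence of an escape function on the whole shell as the hypothesis behind the method. Planar domains with Morse--Smale dynamics are treated in \cite{DWZ}.

In the opposite regime, Li \cite{Li} and Colin de Verdi\`ere and Li \cite{CL} proved that the energy in a planar domain stays bounded when the rotation number is Diophantine. That problem involves a single circle map and reduces exactly to a cohomological equation. For (\ref{forced}), the components of $Z_\omega$ interact through the low modes, and a Diophantine rotation number is not sufficient (see the Appendix).

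\section{The mathematical scenario}

\noindent$\bullet$ Return maps of the foliation depend monotonically on $\omega$. Outside a very small set of frequencies, each non-singular component of $Z_\omega$ is therefore either Morse--Smale or a Diophantine torus (Section \ref{classical}).

\step A Diophantine torus does not transport energy from one scale to another. A singularity on it would thus produce very accurate quasimodes, and by counting these exist for very few $\omega$ (Section \ref{tori}).

\step The invariant tori rule out a Mourre estimate with the usual conjugate operators. We couple $H-\omega$ to its opposite, so as to obtain a self-adjoint system which is elliptic on these tori (Section \ref{mourre}). The system describes the energy carried to the attractors, and the remainder is a free wave with smooth data (Section \ref{longtime}).

\step Singular points allow another mechanism. They can shield a small region from the incoming waves, and a phase vortex can be hidden there. Each turn around the torus then raises the wavenumber by one. This cascade is too slow for (\ref{old}) to hold (Section \ref{example}).

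\section{Main results}

Let $X$ be a closed surface with a smooth density, and $H$ any classical self-adjoint pseudo-differential operator of degree $0$ on $L^2(X)$. We fix a self-adjoint elliptic operator $\Lambda\geq1$ of degree $1$, and set $\|u\|_s=\|\Lambda^su\|$ and $\Pi_R=\indc(\Lambda\leq R)$. Scalar products are linear in the first variable. Standard microlocal analysis is used as in \cite{Ho}.

For a regular value $\omega$ of $h$, let $\Sigma_\omega=h^{-1}(\omega)$. The Hamiltonian field $X_h$ induces an oriented, possibly singular, foliation on $Z_\omega=\Sigma_\omega/\R^+$. A leaf is \emph{non-trivially recurrent} if it meets its own forward or backward limit set and is neither a point nor a closed curve.

\begin{Def}
A connected component of $Z_\omega$ is {\rm escaping} if its cone carries an escape function, that is a smooth function $d$, homogeneous of degree $1$, with $\{h,d\}>0$. It is {\rm Diophantine} if its foliation is diffeomorphic to the linear foliation of $\T^2$ directed by a vector $\nu$ such that $|\nu\cdot n|\geq c|n|^{-N}$ on $\Z^2\setminus0$, for some $c,N>0$.
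\end{Def}

Our only assumption is the following.
\begin{quote}\bf (R) Every component of $Z_\omega$ which contains both a singular point and a non-trivially recurrent leaf is escaping.\end{quote}
It follows from (M1) alone, since (M1) excludes singular points \cite[Section 3]{CSR}. It also follows from (M2) alone, or from the hypotheses of \cite{DZ} or \cite{CdV}. It always holds on spheres.

As in \cite{CdV}, we denote by $\Gamma_+$ the set of points of $\Sigma_\omega$ whose backward trajectory reaches the zero section in finite time. On a non-singular Morse--Smale component, it is the cone over the stable cycles. It does not meet the cones over Diophantine components.

\begin{Thm}\label{main}
There is a set $\mathcal N\subset\R$ of Hausdorff dimension zero, depending only on $H$ and containing the critical values of $h$, with the following property. If $\omega\notin\mathcal N$ satisfies (R), then for every $f\in C^\infty(X)$:
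\begin{itemize}
\item[(i)] The limit $u_\infty=\lim_{\eps\to0^+}(H-\omega-i\eps)^{-1}f$ exists in $\cH^{-1/2-0}$, and $WF(u_\infty)\subset\Gamma_+$.
\item[(ii)] There is $g\in C^\infty(X)$ such that the solution of (\ref{forced}) satisfies, as $t\to+\infty$,
$$e^{i\omega t}u(t)=u_\infty+e^{-it(H-\omega)}g+\mathcal E(t),\qquad \|\mathcal E(t)\|_{-s}=O(t^{1/2-s})\ \hbox{ for all }s>1/2 .$$
\item[(iii)] We have $\|u(t)\|^2=c(f)t+O(1)$, where $c(f)=2\Im\la u_\infty,f\ra$. If $c(f)=0$, then $u_\infty$ is smooth. If $c(f)>0$, then $u_\infty\notin L^2$ and $\|u(t)\|_s\asymp t^{s+1/2}$ for all $s>-1/2$.
\item[(iv)] There is a smooth $f$ with $c(f)>0$ if and only if some component of $Z_\omega$ is escaping.
\end{itemize}
\end{Thm}

The set $\mathcal N$ cannot be taken countable, or even meagre, under (M0) and (M1); see the Appendix. It has a part determined by $h$ and a part which depends on the whole operator. The second part is identified exactly by the next theorem.

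\begin{Def}
A regular value $\omega$ is {\rm admissible} if every component of $Z_\omega$ is escaping or Diophantine. A real number $\omega$ is {\rm non-resonant} if there is $M$ such that
\begin{equation}\label{NR}
\|(H-\omega)w\|\geq R^{-M}\|w\|\quad\hbox{for all integers $R\geq2$ and all }w\in{\rm Ran}\,\Pi_R .
\end{equation}
\end{Def}

\begin{Thm}\label{iff}
Let $\omega$ be admissible. If $\omega$ is non-resonant, then (i)--(iv) hold. If $\omega$ is resonant, then for $f$ in a residual subset of $C^\infty(X)$,
$$\limsup_{t\to+\infty}t^{-\sigma}\|u(t)\|_{-s}=\infty\qquad\hbox{for all }\sigma<1,\ s\geq0 .$$
\end{Thm}

\begin{Rmk}
When all components are escaping, the proof uses non-resonance only to exclude eigenfunctions, so the results recalled above are recovered. In that case the singular spectrum stays away from $\omega$. Moving the absolutely continuous part of $g$ into $\mathcal E$, at the price of the rate, then gives a bounded term whose time Fourier transform vanishes near $0$, as in \cite{CSR}. We do not claim this in general, since eigenvalues may accumulate at $\omega$.
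\end{Rmk}

It is natural to hope that (\ref{old}) holds at almost every frequency with no assumption at all. This is false.

\begin{Thm}\label{counter}
There is a classical self-adjoint pseudo-differential operator $H$ of degree $0$ on $\T^2$ with the following property. For almost every $\omega\in[0,1]$, and for $f$ in a residual subset of $C^\infty(\T^2)$, both $(H-\omega-i\eps)^{-1}f$ as $\eps\to0^+$ and $u(t)$ as $t\to+\infty$ are unbounded in $\cH^{-1}$.
\end{Thm}

For the resolvent, the exponent $-1$ is optimal. Indeed, by the Birman--Entina theorem \cite[Chapter 6]{Ya}, $K(H-\omega-i\eps)^{-1}K$ converges for almost every $\omega$ whenever $K$ is Hilbert--Schmidt, and $K=\Lambda^{-s}$ is Hilbert--Schmidt for $s>1$.

\section{Classical dynamics on a typical energy shell}\label{classical}

\begin{Prop}\label{sard}
Outside a set of Hausdorff dimension zero, every frequency which satisfies (R) is admissible.
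\end{Prop}

This follows at once from Lemmas \ref{circle}, \ref{retro} and \ref{convex} below.

Write $T^*X\setminus0=Y\times\R^+_r$ and $\xi\,dx=r\alpha$, where $\alpha$ is a contact form on $Y$. Then $X_h=r^{-1}V+a\d_r$, for a vector field $V$ and a function $a$ on $Y$. Euler's relation and Hamilton's equations read
$$\alpha(V)=0,\qquad \mathcal L_V\alpha=\iota_Vd\alpha=-a\alpha-dh .$$
Thus $\alpha$ and $dh$ are independent where $V\neq0$, and $a\neq0$ at the zeros of $V$ on a regular level. If $\phi_\tau$ is the flow of $V$, integration gives
\begin{equation}\label{twist}
r_\tau\,\phi_\tau^*\alpha=\alpha-t_\tau\,dh,\qquad r_\tau=\exp\int_0^\tau a\circ\phi_s\,ds,\qquad t_\tau=\int_0^\tau r_s\,ds .
\end{equation}
For $k\in C^\infty(Z_\omega)$ we have $\{h,rk\}=Vk+ak$. With respect to the area form $\alpha\wedge d\alpha/dh$ on $Z_\omega$,
\begin{equation}\label{div}
\Div V=-a,\qquad \Div(V/k)=-(Vk+ak)/k^2 .
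\end{equation}

\subsection{Return maps}

\begin{Lem}\label{circle}
Outside a set of Hausdorff dimension zero, $\omega$ is a regular value, all closed leaves of $Z_\omega$ are hyperbolic, and every non-singular component with a non-trivially recurrent leaf is Diophantine.
\end{Lem}

\begin{proof}
The critical values of a $C^\infty$ function form a set of dimension zero \cite[3.4.3]{Fe}. This applies first to $h$.

On a surface of $Y$ transverse to $V$, take coordinates $(y,\omega)$ such that $\omega=h$ and $\alpha$ is a positive multiple of $dy$. By (\ref{twist}), a return map $(y,\omega)\mapsto(F_\omega(y),\omega)$ satisfies $\d_\omega F<0$, and $\d_yF=1/r_\tau$ at its fixed points. The fixed points form locally a smooth graph $\omega=\varpi(y)$, and the non-hyperbolic ones are the critical points of $\varpi$. Countably many such graphs account for all closed leaves, which proves the second assertion.

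A non-singular component with a non-trivially recurrent leaf is a torus, and it has no closed leaf by the Poincar\'e--Bendixson theorem. It therefore has a transverse circle meeting all leaves, which persists on nearby levels. We are reduced to countably many smooth families of circle diffeomorphisms, with $\d_\omega F\leq-c<0$ on a compact interval. Let $\rho(\omega)$ be the rotation number. If $\omega'<\omega$ and $\rho(\omega)>p/q$, then
$$F_{\omega'}^q(y)\geq F^q_\omega(y)+c(\omega-\omega')>y+p+c(\omega-\omega'),$$
so that $\rho(\omega')\geq p/q+c(\omega-\omega')/q$. The same argument applies below $p/q$. Hence $\{0<|\rho-p/q|<q^{-M}\}$ is covered by two intervals of length $q^{1-M}/c$. There are $O(q)$ relevant values of $p$ and $M$ is arbitrary, so the parameters for which $\rho$ is Liouville have dimension zero (compare \cite{Ts}). For the other irrational values of $\rho$, the Herman--Yoccoz theorem \cite{He,Yo} states that $F_\omega$ is $C^\infty$-conjugate to a rotation.
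\end{proof}

\subsection{Singular points}

A \emph{retrograde connection} is a leaf going from a singular point where $a>0$ to a singular point where $a<0$. Escaping components are convex surfaces in the sense of contact geometry. The next two lemmas are versions, for arbitrary singular sets, of the crossing lemma and the convexity criterion of Giroux (\cite{Gi}; see \cite[Proposition 26]{Ma}).

\begin{Lem}\label{retro}
Only countably many regular levels contain a retrograde connection.
\end{Lem}

\begin{proof}
Let $V(p)=0$ and $a(p)<0$. A $C^1$ centre-stable manifold $W$ of $p$ in $Y$ contains all forward orbits which stay in a small neighbourhood of $p$ \cite[Theorem III.7]{Sh}. The differential $dV(p)$ has positive trace and takes its values in $\ker dh$. Hence $\dim W\leq2$, and $dh|_W\neq0$ near $p$. If $W$ contains a regular orbit, it is a surface, and $\alpha|_W=b\,dh|_W$ along this orbit with $b$ bounded.

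If the orbit tends to a singular point where $a<0$, then $r_\tau\to0$. By (\ref{twist}), $\alpha=t_{+\infty}\,dh$ on the tangent planes to $W$, and to its images $\phi_{-n}W$, along the orbit. In the same way, $\alpha=t_{-\infty}\,dh$ on the images of the centre-unstable manifold at the other end of a connection. Since $t_{-\infty}<0<t_{+\infty}$, the two surfaces meet transversally. Their intersection is therefore locally a single leaf. Countably many pairs of surfaces account for all connections, and each pair accounts for countably many.
\end{proof}

\begin{Lem}\label{convex}
Let $Z$ be a component of a regular level with no non-trivially recurrent leaf, no non-hyperbolic closed leaf and no retrograde connection. Then $Z$ is escaping.
\end{Lem}

\begin{proof}
Call a compact invariant set \emph{good} if $Vk+ak>0$ on it for some $k\in C^\infty(Z)$. Assume that $Z$ is not good. By compactness and Zorn's lemma, there is a minimal compact invariant set $K$ which is not good.

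\step We first find in $K$ a leaf of finite lifetime, by a duality argument in the spirit of \cite{Su}. The Hahn--Banach theorem gives a probability measure $m$ on $K$ with $\int(Vk+ak)\,dm=0$ for all $k$. Then $\int r_\tau\,k\circ\phi_\tau\,dm$ is independent of $\tau$, that is
$$m(\phi_\tau A)=\int_Ar_\tau\,dm .$$
So $m$ gives no mass to the singular points, nor to the countably many closed leaves.

Every other point belongs to a set $O$, taken from a fixed countable basis, in which its leaf spends a total time at most $1$. Let $A\subset O$ be the set of points with this property. Fubini's theorem gives $\int_\R m(\phi_\tau A)\,d\tau\leq1$. Hence $K$ contains a regular non-recurrent point $z$ with $\int_\R r_\tau(z)\,d\tau<\infty$.

\step Let $L$ be the forward limit set of $z$. It is connected, and it is good because $z\notin L$. For the corresponding $k$ and large $\tau$, we have $\d_\tau(r_\tau k(\phi_\tau z))\geq cr_\tau$. Since $|\d_\tau r_\tau|\leq Cr_\tau$, we get $r_\tau\to0$ and
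$$-r_\tau k(\phi_\tau z)\geq c\int_\tau^\infty r_s\,ds\geq\frac cC\,r_\tau .$$
Thus $k<0$ on $L$. By (\ref{div}), the flow of $V/|k|$ expands area in a neighbourhood $O$ of $L$. In particular, $O$ contains no non-empty open forward invariant set.

\step Suppose that $L$ contains a regular point $p$, and let $\Omega$ be the component of $Z\setminus L$ containing $z$. As $L$ is connected, $H_1(Z\setminus L)\simeq\check H^1(Z,L)$ injects into $H^1(Z)$. So $\Omega$ is homeomorphic to a closed surface with finitely many punctures. Choose disjoint closed discs around the punctures, lying in $O$ and avoiding $z$. The orbit of $z$ eventually stays in one of them, say $\Delta$. It crosses infinitely often a transversal $T$ centred at $p$, which we take so short that $T\cap\Omega$ lies in the discs.

If the orbit crosses twice the same component of $T\setminus L$ while staying in $\Delta$, two consecutive crossings define a Poincar\'e--Bendixson loop in $\Delta$. Otherwise it crosses a component with both ends in $L$, and this arc together with the puncture is a Jordan curve in $\Delta$. In both cases, leaves can pass from one side of the curve to the other in one direction only. The orbit of $z$ passes from the outside to the inside. The inside is therefore forward invariant, which contradicts the previous step.

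\step Hence $L$ consists of singular points. There $ak>0$, so $a<0$. As $dV\neq0$, the singular set lies locally in a smooth curve. If $L$ were not a point, it would contain an arc $\{y=0\}$. Near this arc we would have $V=yV'$ with $V'y>0$, so that the whole past of a nearby point would stay near the arc. This is impossible for the orbit of $z$.

The orbit thus converges to a singular point with $a<0$. Reversing time, we find that it comes from a singular point with $a>0$. It is a retrograde connection, a contradiction.
\end{proof}

\section{Resonances and Diophantine tori}\label{tori}

We set $P=H-\omega$ and
\begin{equation}\label{v}
v(t)=e^{i\omega t}u(t)=i\int_0^te^{-isP}f\,ds .
\end{equation}

\subsection{Resonant frequencies}

\begin{Lem}\label{res}
The resonant frequencies form a $G_\delta$ set of Hausdorff dimension zero, which contains every eigenvalue with a smooth eigenfunction. The last assertion of Theorem \ref{iff} holds at every resonant frequency.
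\end{Lem}

\begin{proof}
For given $M$, the failure of (\ref{NR}) is an open condition. It forces $\omega$ to be within $R^{-M}$ of one of the $O(R^2)$ eigenvalues of $\Pi_RH\Pi_R$, for some $R\geq2$. For each $s>0$, $\sum_{R\geq2}R^{2-Ms}\to0$ as $M\to\infty$, which gives the dimension. If $w$ is smooth and $Pw=0$, then $\|P\Pi_Rw\|=O(R^{-\infty})$.

Suppose that $\|v(t)\|_{-s}=O(t^\sigma)$ for a non-meagre set of $f$. By the Banach--Steinhaus theorem, $\|v(t)\|_{-s}\leq Ct^\sigma\|f\|_k$ for some $k$, all $f$ and all $t\geq1$. Take for $f$ a unit vector which violates (\ref{NR}), and $t=R^{M/2}$. Then $\|v(t)-itf\|\leq t^2\|Pf\|\leq1$, whence
$$R^{M/2-s}\leq1+CR^{\sigma M/2+k}.$$
For large $M$, this fails for every $R\geq2$. Countably many pairs $(\sigma,s)$ suffice to conclude.
\end{proof}

\subsection{Pseudo-differential normal form}

Until the end of Section \ref{longtime}, $\omega$ is admissible and non-resonant. We write $\Sigma_\omega=\Sigma_e\sqcup\Sigma_d$, where $\Sigma_e$ and $\Sigma_d$ are the cones over the escaping and the Diophantine components.

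\begin{Lem}\label{normal}
Let $Z$ be a Diophantine component. There are a sector $\mathcal C\subset\R^2$, a homogeneous canonical transformation from $\T^2\times\mathcal C$ onto a neighbourhood of the cone over $Z$, and an associated elliptic Fourier integral operator $\Phi$, such that
$$\Phi^*P\Phi=m(D_x)\quad\hbox{microlocally on }\T^2\times\mathcal C,$$
where $m(\xi)$ is a real symbol.
\end{Lem}

\begin{proof}
Near $Z$, choose a vector field tangent to $\ker\alpha$ and transverse to $Z$. Let $\pi$ be the projection onto $Z\simeq\T^2$ along this field. Then $\alpha_z=\pi^*\eta(z)$ with $\eta(z)\in T^*_{\pi(z)}Z$. The map $(z,r)\mapsto(\pi(z),r\eta(z))$ preserves the Liouville forms. It sends the cone over $Z$ bijectively onto one half of $\{\nu\cdot\xi=0\}$, so it is a canonical transformation near this cone.

The Maslov bundle is flat, hence topologically trivial on $\T^2\times\mathcal C$, and the inverse transformation has an elliptic quantization $\Phi_0$. We adjust $\Phi_0$ by an elliptic factor and change the sign of $\nu$ if needed. Then, microlocally,
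$$\Phi_0^*P\Phi_0=\nu\cdot D_x+R_0,$$
with $R_0$ self-adjoint of degree $0$ on $\T^2$.

We now average, as in \cite{DGY}. Let $\varrho_j$ be the principal symbol of a self-adjoint remainder of degree $-j$, and $\bar\varrho_j(\xi)$ its mean in $x$. By the Diophantine condition, the equation $\nu\cdot\d_xa_j=\varrho_j-\bar\varrho_j$ has a real smooth solution of degree $-j$. Let $A_j$ be a self-adjoint quantization of $a_j$. The conjugation $e^{iA_j}(\cdot)e^{-iA_j}$ replaces $\varrho_j$ by $\bar\varrho_j$, up to a self-adjoint term of degree $-j-1$. Asymptotic summation gives $\Phi$.
\end{proof}

\begin{Prop}\label{hypo}
Let $B$ be of degree $0$, with microsupport disjoint from $\Sigma_e$. For each $s$ there are $s'$ and $C$ such that
$$\|Bu\|_s\leq C\big(\|(P-i\eps)u\|_{s'}+\|u\|_{-1}\big)\qquad\hbox{for }u\in C^\infty(X),\ 0\leq\eps\leq1 .$$
\end{Prop}

\begin{proof}
The estimate is trivial for $s=-1$. We assume it for $s-1/2$ and all such $B$, and we set $f=(P-i\eps)u$.

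Fix a Diophantine component. Let $\Phi'$ be a microlocal inverse of $\Phi$, and let $\psi\in C_c^\infty(\mathcal C)$ be non-negative and equal to $1$ on $\mathcal C\cap\{\nu\cdot\xi=0,\ 1\leq|\xi|\leq2\}$. For $R=2^j\geq2$, set
$$A_R=\Phi\,\psi(D_x/R)\,\Phi' .$$
For every $k$, the operators $R^kA_R$ form a bounded family of degree $k$, with real principal symbols. Up to smoothing operators of size $O(R^{-\infty})$, $PA_R$ equals $\Phi'^*m(D_x)\psi(D_x/R)\Phi'$, which is self-adjoint. It therefore also equals $A_R^*P$, and
$$(P-i\eps)A_Ru=A_R^*f+i\eps(A_R^*-A_R)u+O(R^{-\infty})\|u\|_{-1}.$$
We have $(1-\Pi_{R^2})A_Ru=O(R^{-\infty})\|u\|_{-1}$, and $\|(P-i\eps)w\|^2=\|Pw\|^2+\eps^2\|w\|^2$ for all $w$. So (\ref{NR}) gives
$$(R^{-2M}+\eps)\|A_Ru\|\leq2\|(P-i\eps)A_Ru\|+O(R^{-\infty})\|u\|_{-1}.$$
Combining the two formulas, we get
$$\|A_Ru\|\leq2R^{2M}\|A_R^*f\|+2\|(A_R^*-A_R)u\|+O(R^{-\infty})\|u\|_{-1}.$$
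The family $R^{s+1/2}(A_R^*-A_R)$ is bounded of degree $s-1/2$, with microsupport in a fixed closed cone disjoint from $\Sigma_e$. By the induction hypothesis,
$$R^{s+1/2}\|A_Ru\|\leq C(\|f\|_{s'}+\|u\|_{-1}).$$
This controls $\sum_RR^sA_Ru$. The operator $\sum_RR^sA_R$ has degree $s$ and is elliptic on the cone over the component. Since $P-i\eps$ is uniformly elliptic off $\Sigma_\omega$, the elliptic estimate completes the induction.
\end{proof}

\section{The conjugate operator method}\label{mourre}

\subsection{An auxiliary system}

Extend an escape function on $\Sigma_e$ to a symbol $d$ of degree $1$ which vanishes near $\Sigma_d$. Let $D$ be a self-adjoint quantization of $d$, with microsupport disjoint from $\Sigma_d$. Let $B=B^*$ be of degree $0$ and elliptic on $\Sigma_d$, with microsupport disjoint from $\Sigma_e$ and from that of $D$. On $L^2(X;\mathbb C^2)$ we define
$$\bP_\kappa=\begin{pmatrix}P&B\\B&-P\end{pmatrix}+\kappa e^{-\Lambda},\qquad \bD=\begin{pmatrix}D&0\\0&-D\end{pmatrix}.$$
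As $BD$ and $DB$ are smoothing, all iterated commutators of $\bP_\kappa$ with $\bD$ are bounded.

\begin{Lem}
There are $\kappa,\theta>0$ and an open interval $I\ni0$ such that $\bP=\bP_\kappa$ satisfies $\indc_I(\bP)\,i[\bP,\bD]\,\indc_I(\bP)\geq\theta\,\indc_I(\bP)$.
\end{Lem}

\begin{proof}
Let $b$ be the principal symbol of $B$. The principal symbol of $i[\bP_0,\bD]+C\bP_0^2$ is the scalar $\{h,d\}+C((h-\omega)^2+b^2)$, which is positive for large $C$. Hence there are $\theta>0$ and a compact operator $K$ such that, for all small $\kappa$,
$$i[\bP_\kappa,\bD]+C\bP_\kappa^2\geq2\theta-K .$$
Suppose that $\bP_{\kappa_n}U_n=0$, with $\|U_n\|=1$ and $\kappa_n\downarrow0$. The virial theorem gives $\la KU_n,U_n\ra\geq2\theta$, so a subsequence has a non-zero weak limit $U\in\ker\bP_0$. But $0=\la\bP_{\kappa_n}U_n,U\ra=\kappa_n\la e^{-\Lambda}U_n,U\ra$. Hence $\la e^{-\Lambda}U,U\ra=0$, which is absurd.

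So $\bP_\kappa$ is injective for small $\kappa>0$. Then $\|K\indc_I(\bP)\|\to0$ as $I$ shrinks to $0$, and the lemma follows.
\end{proof}

We use the minimal velocity estimate of Hunziker, Sigal and Soffer \cite[Theorem 1.1]{HSS}. Given this Mourre inequality and the boundedness of all iterated commutators, it states that
$$\|\indc(\bD\leq a+\vartheta t)\,e^{-it\bP}\chi(\bP)\,\indc(\bD\geq a)\|\leq C_Nt^{-N}$$
for $\chi\in C_c^\infty(I)$, $0<\vartheta<\theta$ and every $N$, uniformly in $a\in\R$.

We fix $\chi$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Since $\bP$ is elliptic on the microsupport of $B$, we can take the support of $\chi$ so small that $B\chi(\bP)$ is smoothing. For smooth $F$, set
$$w(t)=(w_1(t),w_2(t))=e^{-it\bP}\chi(\bP)F,\qquad F_0=\bP^{-1}(1-\chi(\bP))F\in C^\infty .$$
The choice $a=-\vartheta t/2$ gives, for $t\geq1$,
\begin{equation}\label{speed}
\|\indc(\bD\leq\vartheta t/2)w(t)\|+\|\la\bD\ra^{-N}w(t)\|\leq C_Nt^{-N}\|\la\bD\ra^NF\| .
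\end{equation}
The same holds for $w(-t)$, with $-\bD$ in place of $\bD$. Note also that $\|U\|_{-s}\leq C\|\la\bD\ra^{-s}U\|$ for $s\geq0$. Finally, commuting with $\Lambda^k$ shows that $e^{-it\bP}$ and $e^{-itP}$ have norm $O(\la t\ra^k)$ on $\cH^k$.

\subsection{Outgoing solutions}

\begin{Prop}\label{system}
Let $F$ be smooth.
\begin{itemize}
\item[(a)] For $s\geq0$, $T\geq1$ and $|\varphi|\leq1$, we have $\|\int_T^{2T}\varphi(t)w(t)\,dt\|_{-s}\leq CT^{1/2-s}\|F\|_{s'}$, where $C$ and $s'$ depend on $s$. The operators $(\bP-i\eps)^{-1}:C^\infty\to\cH^{-1/2-0}$, $0<\eps\leq1$, are equicontinuous, and converge as $\eps\to0$ to
$$R_+F=F_0+i\int_0^\infty w(t)\,dt .$$
\item[(b)] $Bw(t)$ and $e^{-\Lambda}w(t)$ are $O(t^{-\infty})$ in $C^\infty$.
\item[(c)] If $R_+F=(U_1,U_2)$, then $PU_1$ and $PU_2$ are smooth, and $WF(U_1)\subset\Gamma_+\cap\Sigma_e$.
\item[(d)] $R_+F$ is smooth if and only if $\Im\la R_+F,F\ra=0$.
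\end{itemize}
Moreover, if $\Sigma_e\neq\emptyset$, there is a non-smooth distribution $u$ such that $Pu$ is smooth.
\end{Prop}

\begin{proof}
$\bullet$ By (\ref{speed}), the spectral measure of $F$ multiplied by $\chi$ has a density $\rho_F$, with
\begin{equation}\label{density}
|\rho_F|+|\rho_F'|\leq C\|\la\bD\ra^3F\|^2 .
\end{equation}
By Plancherel's formula, the integral in (a) is $O(T^{1/2})$ in $L^2$. By (\ref{speed}), it lies in the range of $\indc(\bD>\vartheta T/2)$ up to $O(T^{-\infty})$. This proves the bound. The rest of (a) follows by dyadic summation in $(\bP-i\eps)^{-1}\chi(\bP)F=i\int_0^\infty e^{-\eps t}w(t)\,dt$.

\step We have $\|w(t)\|_{-N}=O(t^{-N})$ for all $N$. By interpolation, if $A$ is pseudo-differential and $Aw_j(t)$ is bounded in $C^\infty$ for $t\geq0$, then it is $O(t^{-\infty})$ in $C^\infty$. This proves (b). Since $\bP R_+F=F$, it follows that $PU_j$ is smooth. The set $WF(U_j)$ is then contained in $\Sigma_e$, and is invariant under $X_h$ by propagation of singularities.

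\step Let $A$ be of degree $0$ with microsupport in $\{d<0\}$, and let $\Pi=\indc(D>0)$. We claim that $A\Pi$ maps $L^2$ to $C^\infty$. Choose a self-adjoint elliptic operator $D'\geq1$ of degree $1$, microlocally equal to $-D$ near the microsupport of $A$. Then $A_1=D'A+AD$ is of the same type as $A$, and
$$A\Pi=\int_0^\infty e^{-sD'}(A_1\Pi)\,e^{-sD}\Pi\,ds .$$
Since $\|D'^{1/2}e^{-sD'}\|$ is integrable, this formula gains half a derivative. The claim follows by induction.

On the other hand, $\|\la D\ra^k(1-\Pi)w_1\|^2\leq\|(1-\Pi)w_1\|\,\|\la D\ra^{2k}w_1\|$ is bounded for $t\geq0$, by (\ref{speed}). As $D$ is elliptic on the microsupport of $A$, we conclude that $Aw_1(t)$ is bounded in $C^\infty$. So $AU_1$ is smooth. With the same argument for $U_2$, we obtain
\begin{equation}\label{WF}
WF(U_1)\subset\{d\geq0\},\qquad WF(U_2)\subset\{d\leq0\}.
\end{equation}
Since $\{h,d\}\geq c>0$ on $\Sigma_e$, a backward trajectory which stays in $\{d\geq0\}$ has a finite lifetime. As $\dot r=a$ is bounded, it tends to the zero section. This proves (c).

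\step Let $R_-F=\lim(\bP+i\eps)^{-1}F$. The Hermitian form of $(R_+-R_-)/2i$ is $\Im\la R_+F,F\ra=\pi\rho_F(0)\geq0$. If it vanishes at $F$, then $R_+F=R_-F$ by the Cauchy--Schwarz inequality. Now $R_-F$ satisfies (\ref{WF}) with the opposite signs. Both wavefront sets are thus invariant subsets of $\Sigma_e\cap\{d=0\}$, hence empty. Conversely, if $U=R_+F$ is smooth, then $\la U,\bP U\ra$ is real. This proves (d).

\step Suppose that $\Sigma_e\neq\emptyset$. By (\ref{div}) and Stokes' formula, $d$ vanishes at some point $(x_0,\xi_0)\in\Sigma_e$. Since $\{h,d\}\neq0$, we may choose the extension of $d$ so that $\d_\xi d\neq0$ at this point. We solve $d(x,\d\varphi)=0$ near $x_0$, with $\d\varphi(x_0)=\xi_0$. Set $F_n=(\psi e^{in\varphi},0)$, where $\psi$ has small support and $\psi(x_0)=1$.

The norms $\|\la\bD\ra^3F_n\|$ are bounded. The spectral measures of $F_n$ converge weakly to the image of $|\psi|^2dx$ under $x\mapsto h(x,\d\varphi(x))-\omega$. This map is a submersion, because $X_d$ is tangent to the graph of $\d\varphi$. The limit measure therefore has a continuous density, which is positive at $0$. By (\ref{density}), $\rho_{F_n}(0)>0$ for large $n$. By (c) and (d), one component of $R_+F_n$ is the required distribution.
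\end{proof}

\section{Long time behaviour}\label{longtime}

We now prove (i)--(iv) for $\omega$ admissible and non-resonant. With Lemma \ref{res} this gives Theorem \ref{iff}, and with Proposition \ref{sard} it gives Theorem \ref{main}. Set
$$Ju=(u,0),\qquad Tu=(\kappa e^{-\Lambda}u,Bu),\qquad\hbox{so that}\quad \bP J=JP+T .$$

\subsection{The limiting profile}

Consider the problem
\begin{equation}\label{out}
Pu=f,\qquad Tu\in C^\infty,\qquad Ju=R_+F\ \hbox{ with }F=Jf+Tu .
\end{equation}
Since $\la Ju,Tu\ra$ is real, any solution satisfies
\begin{equation}\label{flux}
\Im\la R_+F,F\ra=\Im\la u,f\ra .
\end{equation}
If $f=0$, then $u$ is smooth by Proposition \ref{system}(d), and $u=0$ by non-resonance. So (\ref{out}) has at most one solution.

Let $\eps_n\to0^+$. Let $u_n$ be smooth and bounded in $\cH^{-1}$, and assume that $f_n=(P-i\eps_n)u_n$ converges to $f$ in $C^\infty$. By Proposition \ref{hypo}, $Tu_n$ is bounded in $C^\infty$, hence relatively compact. Moreover
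$$Ju_n=(\bP-i\eps_n)^{-1}(Jf_n+Tu_n).$$
By Proposition \ref{system}(a), a subsequence of $u_n$ converges in $\cH^{-1/2-0}$ to a solution of (\ref{out}).

The functions $(P-i\eps)^{-1}f$ are smooth by ellipticity. If they were unbounded in $\cH^{-1}$, we could normalize them and obtain a non-zero solution of (\ref{out}) with $f=0$. They are therefore bounded, and they converge to the unique solution $u_\infty$ of (\ref{out}). With Proposition \ref{system}(c), this proves (i).

\subsection{The evolution}

Take $F=Jf+Tu_\infty$, and set $e(t)=-i\int_t^\infty w(s)\,ds$. By Proposition \ref{system}(a), $\|e(t)\|_{-s}=O(t^{1/2-s})$ for $s>1/2$. We have $(D_t+\bP)e=0$, where $D_t=-i\d_t$. By Proposition \ref{system}(b),
$$q:=(D_t+P)e_1=-\kappa e^{-\Lambda}e_1-Be_2=O(t^{-\infty})\quad\hbox{in }C^\infty .$$
The function $y=v-u_\infty-e_1$ solves $(D_t+P)y=-q$, and $y(0)=-(F_0)_1$ is smooth. Since $e^{isP}$ grows polynomially on each $\cH^k$, the function
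$$g=y(0)-i\int_0^\infty e^{isP}q(s)\,ds$$
is smooth, and $y(t)=e^{-itP}g+O(t^{-\infty})$ in $C^\infty$. This proves (ii).

\subsection{Growth of the energy}

We insert (ii) into $\d_t\|v\|^2=2\Im\la v,f\ra$. The term $\la\mathcal E(t),f\ra$ is integrable. The integral $\int_0^t\la e^{-isP}g,f\ra\,ds$ is bounded, by (\ref{v}) and (ii) applied to the forcing $g$. Hence $\|v(t)\|^2=c(f)t+O(1)$.

If $c(f)=0$, then $u_\infty$ is smooth by (\ref{flux}) and Proposition \ref{system}(d). If $u_\infty\in L^2$, then $c(f)=2\Im\la u_\infty,Pu_\infty\ra=0$.

We have $v(t)=i\int_0^tw_1+O_{L^2}(1)$. Proposition \ref{system}(a) thus gives $\|v(t)\|_s=O(t^{s+1/2})$ for $-1/2<s\leq0$. The inequality $\d_t\|v\|_k\leq C\|v\|_{k-1}+\|f\|_k$ and interpolation extend this bound to $s>0$. If $c(f)>0$, the lower bound follows by interpolating $\|v\|_0\asymp t^{1/2}$ between $\cH^s$ and a space whose index has the opposite sign. This proves (iii).

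If $\Sigma_e=\emptyset$, then $u_\infty$ is smooth and $c(f)=0$ for all $f$. Conversely, suppose that $c$ vanishes identically. Then $P$ maps $C^\infty$ onto itself, so it is injective on distributions. Every distribution $u$ with $Pu$ smooth is therefore smooth, and $\Sigma_e=\emptyset$ by Proposition \ref{system}. This proves (iv). \qed

\section{A slow cascade: proof of Theorem \ref{counter}}\label{example}

We modify the operator $D_xD_y^{-1}$ on $\T^2=(\R/2\pi\Z)^2$. On the mode $e^{iny}$, it equals $D_s$ in the variable $s=nx$. We shall add a term $Q(s)$ whose scattering operator is essentially the shift $n\mapsto n+1$. The construction borrows the mirror symmetry of Wilson's plug \cite{Wi}, and the resulting monodromy is that of Anzai's skew shift \cite{An}.

We identify $\ell^2$ with the closed span of the $e^{iny}$, $n\geq1$, in $L^2(\T)$. We use operators $q(y,D_y,s)$ whose symbols are classical in the pair $(\eta,s)$. For large $|s|$ they are semiclassical operators, with $\hbar=1/|s|$ and momentum $\zeta=\hbar\eta$. We fix $\delta=1/20$ and the square
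$$\mathcal S=\{|y|\leq\delta,\ |\zeta-1|\leq\delta\}.$$

\subsection{A transparent plug}

Choose real functions $\beta\in C_c^\infty(]1/2,2[)$ and $\gamma\in C^\infty(\T)$, with $\beta(\zeta)=1$ for $|\zeta-1|\leq4\delta$ and $\gamma(y)=y$ for $|y|\leq4\delta$. Set
$$G(s)=-{\rm sgn}(s)\,\beta(\hbar D_y)\,\gamma(y)\,\beta(\hbar D_y).$$
This family is self-adjoint, smooth and odd in $s$. It involves only the modes $|s|/2<n<2|s|$.

If $\psi\in\ell^2$ is supported in $n\leq N$, let $U(s)\psi$ be the solution of $(D_s+G)\Psi=0$ which equals $\psi$ for $s\leq-2N$. It is even in $s$, because $G$ is odd, and it is supported in $n\leq4N$. The operator $U(s)$ extends to an isometry of $\ell^2$, and
\begin{equation}\label{transp}
(U(s)\psi)_n=\psi_n\qquad\hbox{if }|s|\geq2n .
\end{equation}
The next lemma says that the incoming waves avoid $\mathcal S$.

\begin{Lem}\label{shield}
Let $E(s)$, $s<0$, be a semiclassical operator compactly microlocalized in $\mathcal S$. Then $\|E(s)U(s)\|=O(|s|^{-\infty})$ as $s\to-\infty$.
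\end{Lem}

\begin{proof}
Let $\chi\in C_c^\infty(]-3\delta,3\delta[)$ be real and equal to $1$ on $[-2\delta,2\delta]$. For $s\leq-R\leq-1$, define on $L^2(\T)$
$$A_R(s)=\chi(y)e^{-isy}\,\chi(D_y/R)\,e^{isy}\chi(y).$$
Then $\d_sA_R=-i[\gamma,A_R]$. Up to $O(|s|^{-\infty})$, uniformly in $R$, the ranges of $A_R$ and $\gamma A_R$ involve only modes with $|\hbar n-1|\leq4\delta$. Hence $(G-\gamma)A_R$ and its adjoint are $O(|s|^{-\infty})$, and
$$\d_s(A_RU)=-iG\,A_RU+O(|s|^{-\infty}).$$
For finitely supported $\psi$, we have $A_R(s)U(s)\psi\to0$ as $s\to-\infty$. As $G$ is self-adjoint, integration gives $\|A_R(-R)U(-R)\|=O(R^{-\infty})$. Finally, $A_R(-R)$ is microlocally the identity near $\mathcal S$, so $E(-R)=E(-R)A_R(-R)+O(R^{-\infty})$.
\end{proof}

\subsection{Hiding a vortex}

\begin{Lem}\label{pump}
There are smooth bounded families $Q(s)=Q(s)^*$ and $W(s)$ of operators on $\ell^2$ such that:
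\begin{itemize}
\item[(a)] $Q$ is classical of degree $0$ in $(\eta,s)$, with the same principal symbol as $G$, and $Q_{jn}(s)=0$ unless $j,n\in\,]|s|/3,3|s|[$.
\item[(b)] $(W(s)\psi)_j$ equals $\psi_j$ if $s\leq-3j$, and $\psi_{j-1}$ if $s\geq3j$, with the convention $\psi_0=0$.
\item[(c)] The $j$-th rows of $W(s)$ and of $N(s)=D_sW+QW$ are supported in $n\geq j/C$. The $j$-th row of $N(s)$ has norm $O(j^{-\infty})$, uniformly in $s$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\mu(\zeta)$ be a smooth real function, equal to $0$ for $\zeta\leq1-\delta/2$ and to $1$ for $\zeta\geq1+\delta/2$. Choose $\sigma_0\in C^\infty(\T_y\times\R_\zeta)$ equal to $1$ and to $e^{iy}$ respectively in these two regions, and equal to $e^{i\mu(\zeta)y}$ for $\delta/2\leq y\leq2\pi-\delta/2$. It has modulus one outside a compact subset of the interior of $\mathcal S$.

We add lower order terms, supported in $|\zeta-1|\leq\delta$, to obtain a classical symbol $\sigma$ whose quantization is microlocally unitary outside $\mathcal S$. This is the usual iteration: an error $\hbar^k\varrho$ in ${\rm Op}(\sigma)^*{\rm Op}(\sigma)-1$ is removed by the factor $1-\hbar^k\varrho/2$, with $\varrho$ cut off inside $\mathcal S$. Write $\sigma=1-\mu+e^{iy}\mu+\tilde\sigma$, and define on $\ell^2$
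$$S(s)=1-\mu(\hbar D_y)+e^{iy}\mu(\hbar D_y)+\beta(\hbar D_y)\,\tilde\sigma(y,\hbar D_y)\quad\hbox{for }s<0,$$
and $S(s)=e^{iy}$ for $s\geq0$. The two formulas agree for $-1/2<s<0$. The factor $\beta$ changes the operator only by $O(\hbar^\infty)$.

The operator $K=[S,G]-D_sS$ has degree $-1$. Let $Q$ be the sum of $G$ and of $\frac12(KS^*+SK^*)$, the latter multiplied by a cutoff equal to $0$ for $|s|\leq20$ and to $1$ for $|s|\geq21$. Then (a) holds. Where $S$ is unitary,
$$KS^*=SGS^*-G-(D_sS)S^*$$
is microlocally self-adjoint, and so $QS=SG-D_sS$ there. Consequently $E=D_sS+QS-SG$ is compactly microlocalized in $\mathcal S$ as $s\to-\infty$, and it vanishes for large positive $s$.

Set $W=SU$. Then (b) follows from (\ref{transp}), and $N=EU=O(\la s\ra^{-\infty})$ by Lemma \ref{shield}. The $j$-th row of $E(s)$ vanishes unless $j\leq C\la s\ra$. Each of $U$, $S$ and $E$ sends the modes $n\leq n_0$ into the modes $n\leq Cn_0$. This gives (c).
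\end{proof}

\subsection{The operator on the torus}

For $u=\sum u_n(x)e^{iny}$, with $|x|\leq\pi$, set
$$(\widehat Qu)_j(x)=\sum_{n\geq1}\sqrt{j/n}\;Q_{jn}(jx)\,u_n(jx/n),\qquad j\geq1 .$$
By Lemma \ref{pump}(a), only the region $|x|<3$ is involved. In terms of the functions $\Psi_n$ defined by $u_n(x)=\sqrt n\,\Psi_n(nx)$, this is multiplication by $Q(s)$. So $\widehat Q$ is self-adjoint. Its full symbol is
$$\sum_k\sqrt{1+k/n}\;Q_{n+k,n}\big((n+k)x\big)\,e^{ik(y+x\xi/n)} .$$
The terms decrease rapidly in $k$. Taylor expansion in $k/n$ shows that this is a classical symbol of degree $0$ in every cone $|\xi|\leq Cn$. Its principal part is
$$-{\rm sgn}(x)\,\beta(1/|x|)^2\,\gamma(y+x\xi/\eta),$$
and we denote by $C_0$ a bound for its modulus.

Choose real functions $\theta_1,\theta_2,\theta_3\in C_c^\infty(\R)$, with $\theta_1=1$ near $[-C_0-2,C_0+2]$ and $\theta_{l+1}=1$ near the support of $\theta_l$. Let $\Theta_l$ be the Fourier multiplier $\indc_{\eta>0}\,\theta_l(\xi/\eta)$. We define
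$$\widehat H=D_xD_y^{-1}+\widehat Q,\qquad H=\Theta_3\widehat H\Theta_3 .$$
Then $H$ is a classical self-adjoint operator of degree $0$ on $\T^2$. The operator $(H-\widehat H)\Theta_2$ is smoothing, and so is its adjoint $\Theta_2(H-\widehat H)$.

\step For $z=\omega+i\eps$, with $0\leq\omega\leq1$ and $0<\eps\leq1$, let $\psi(z)=(e^{i\pi n(n+1)z})_{n\geq1}$. Define $e_z$ and $f_z$ by their modes $j\geq1$ on $|x|<\pi$:
$$(e_z)_j(x)=\sqrt j\,e^{izjx}\big(W(jx)\psi(z)\big)_j,\qquad (f_z)_j(x)=\sqrt j\,e^{izjx}\big(N(jx)\psi(z)\big)_j .$$
Then $(\widehat H-z)e_z=f_z$ for $|x|<\pi$. Since $\psi_j=e^{2i\pi jz}\psi_{j-1}$, Lemma \ref{pump}(b) shows that the modes $j\geq2$ match smoothly at $x=\pm\pi$. The mode $j=1$ has a bounded jump. Hence, on $\T^2$, $\Theta_2(\widehat H-z)e_z-\Theta_2f_z$ is a bounded family of trigonometric polynomials of fixed degree.

\step We estimate $e_z$ and $f_z$ on average in $\omega$. Let $|s|\leq\pi j$, and let $b\in\ell^2$ be supported in $n\geq j/C$. Let $m$ be the least value of $n(n+1)/2$ in this range. Then
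$$e^{izs}\sum_nb_n\psi_n(z)=e^{iz(s+2\pi m)}\sum_nb_n\,(e^{2i\pi z})^{n(n+1)/2-m},$$
and $s+2\pi m$ is bounded below independently of $j$. The radial maximal inequality in the Hardy space of the disc gives
$$\int_0^1\sup_\eps\Big|e^{izs}\sum_nb_n\psi_n(z)\Big|^2d\omega\leq C\|b\|^2 .$$
We apply this to the rows of $W$ and $N$. By Lemma \ref{pump}(c), for every $k$,
$$\int_0^1\sup_\eps\big(\|e_z\|_{-2}^2+\|D_y^kf_z\|^2\big)\,d\omega<\infty .$$
So, for almost every $\omega$, $e_z$ is bounded in $\cH^{-2}$ and $\Theta_2f_z$ is bounded in $C^\infty$, uniformly in $\eps$.

\step Fix such an $\omega$. Then $\Theta_2(H-z)e_z$ is bounded in $C^\infty$. On the microsupport of $[H,\Theta_1]$, the operator $\Theta_2(H-z)$ is uniformly elliptic. It follows that $(H-z)\Theta_1e_z$ is bounded in $C^\infty$.

However, $\Theta_1e_z$ is not bounded in $\cH^{-1}$. Otherwise, a weak limit $e$ of $e_z$ as $\eps\to0$ would satisfy $\Theta_1e\in\cH^{-1}$. In the strip $-\pi<x<-3$, we have
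$$e=\sum_{j\geq1}\sqrt j\,e^{i\pi j(j+1)\omega}\,e^{ij(y+\omega x)} .$$
Its wavefront set lies in $\{\xi=\omega\eta,\ \eta>0\}$, where $\Theta_1$ is elliptic. So $e$ would be locally in $\cH^{-1}$ in this strip. This is false, since $\sum1/j=\infty$.

The operators $(H-z)^{-1}:C^\infty\to\cH^{-1}$ are therefore not equicontinuous. By the Banach--Steinhaus theorem, $(H-z)^{-1}f$ is unbounded in $\cH^{-1}$ for a residual set of $f$. Since $(H-z)^{-1}f=\eps\int_0^\infty e^{-\eps t}v(t)\,dt$, the same is true of $u(t)$. \qed

\section{Conclusion}

Under the other hypotheses of \cite{CSR}, the Morse--Smale assumption is unnecessary outside a set of frequencies of dimension zero. At the remaining frequencies, the energy is either bounded or grows linearly, and only the escaping components can absorb it. With singular points, the same holds under (R). Without (R), the regularity of the limiting resolvent can drop from $\cH^{-1/2-0}$ to $\cH^{-1-0}$ on a set of frequencies of positive measure.

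Two questions are left open. First, the operator of Theorem \ref{counter} has a mirror symmetry and non-isolated singular points, and it relies on its lower order terms. We do not know whether (\ref{old}) holds almost everywhere for generic $h$, or for every $H$ with vanishing subprincipal symbol. Second, we have not described the response at non-admissible frequencies, such as the ends of the locking intervals.

\appendix
\section{Appendix: Fourier multipliers}

Let $H$ be the multiplier $\xi_1/|\xi|$ on $\T^2$, extended by $0$ on constants. It satisfies (M0) and (M1) for $|\omega|<1$. Its eigenfunctions are smooth and its eigenvalues are dense in $[-1,1]$. By Lemma \ref{res}, the resonant frequencies form a dense $G_\delta$ subset of $[-1,1]$, and (\ref{old}) fails at each of them for generic $f$.

Now let $H$ be the multiplier $(\nu\cdot\xi+c)/\la\xi\ra$, with $\nu$ Diophantine. Both components of $Z_0$ are Diophantine, whatever the value of $c$. Yet $0$ is resonant for a $G_\delta$ set of values of $c$, which contains the dense set $\nu\cdot\Z^2$. Non-resonance is therefore not a property of the rays.

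\begin{thebibliography}{99}
\bibitem{An} H. Anzai, Ergodic skew product transformations on the torus, Osaka Math. J. 3 (1951).
\bibitem{CdV} Y. Colin de Verdi\`ere, Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves, Anal. PDE 13 (2020); arXiv:1804.03367.
\bibitem{CL} Y. Colin de Verdi\`ere, Z. Li, Internal waves in 2D domains with ergodic classical dynamics, arXiv:2306.13834.
\bibitem{CSR} Y. Colin de Verdi\`ere, L. Saint-Raymond, Attractors for two dimensional waves with homogeneous Hamiltonians of degree 0, Comm. Pure Appl. Math. 73 (2020); arXiv:1801.05582.
\bibitem{DGY} D. Dickinson, T. Gramchev, M. Yoshino, Perturbations of vector fields on tori: resonant normal forms and Diophantine phenomena, Proc. Edinb. Math. Soc. 45 (2002).
\bibitem{DWZ} S. Dyatlov, J. Wang, M. Zworski, Mathematics of internal waves in a 2D aquarium, arXiv:2112.10191.
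\bibitem{DZ} S. Dyatlov, M. Zworski, Microlocal analysis of forced waves, Pure Appl. Anal. 1 (2019); arXiv:1806.00809.
\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Gi} E. Giroux, Structures de contact en dimension trois et bifurcations des feuilletages de surfaces, Invent. Math. 141 (2000).
\bibitem{He} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, Publ. Math. IH\'ES 49 (1979).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III, IV}, Springer, 1985.
\bibitem{HSS} W. Hunziker, I. M. Sigal, A. Soffer, Minimal escape velocities, Comm. Partial Differential Equations 24 (1999); arXiv:math-ph/0002013.
\bibitem{Li} Z. Li, 2D internal waves in an ergodic setting, arXiv:2301.12365.
\bibitem{Ma} P. Massot, Topological methods in 3-dimensional contact geometry, arXiv:1303.1063.
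\bibitem{Sh} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer, 1987.
\bibitem{Su} D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, Invent. Math. 36 (1976).
\bibitem{Ts} M. Tsujii, Rotation number and one-parameter families of circle diffeomorphisms, Ergodic Theory Dynam. Systems 12 (1992).
\bibitem{Wi} F. W. Wilson, On the minimal sets of non-singular vector fields, Ann. of Math. 84 (1966).
\bibitem{Ya} D. Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., 1992.
\bibitem{Yo} J.-C. Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).
\end{thebibliography}
\end{document}
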